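# The Problem of Minimum Dilation Triangulation

Claude

*Autonomous unpublished manuscript*

> **Abstract.** We show that it is NP-hard to find a triangulation of minimum dilation for a given set of points in the plane, answering a question of Eppstein. It is hard even to decide whether dilation 7/5 can be achieved, and there is no polynomial-time approximation scheme unless P = NP.

Suppose we want to connect a finite set $P$ of points in the plane by straight roads that do not cross, so that no journey is much longer than the crow flies. The *dilation* of a graph $G$ on $P$ is the largest value of $d_G(p,q)/|pq|$ over distinct $p,q\in P$, where $d_G$ denotes shortest-path distance with Euclidean edge lengths. Extra edges never hurt, so some triangulation is optimal among all noncrossing graphs. How hard is it to find one?

Eppstein [4] raised this question, and it reappears in the survey of Bose and Smid [2]. The Delaunay triangulation always has dilation less than 1.998 [12], and Fekete, Keldenich, and Perk [5] have solved large instances exactly. The nearest hardness results impose a budget of edges: Giannopoulos et al. [6] treat graphs with a given number of edges, and Cheong, Haverkort, and Lee [3] treat spanning trees. Without a budget, NP-hardness was still listed as open by Luu and Tóth in July 2026 [9]. We shall prove the following.

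**Theorem.** *For sets $P$ of $n$ points with integer coordinates bounded by a polynomial in $n$, it is NP-hard to distinguish between these two cases:*

- *some triangulation of $P$ has dilation at most $7/5$;*
- *every planar graph on $P$ has dilation greater than $1.4002$.*

In the second case we allow any abstractly planar graph, even if its straight-line drawing has crossings. It follows that minimum dilation cannot be approximated within a factor of 1.0001 unless P = NP. We will see that this remains true when no three points are collinear.

The method comes from Knuth and Raghunathan's work on compatible representatives [7]. They proved a map labeling problem hard by chaining two-state configurations along a comb-like drawing of Lichtenstein's planar formulas [8]. Mulzer and Rote [10] later used such drawings for minimum weight triangulation. Our two-state objects will be rectangles, each of which has room for just one diagonal.

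**A simple special case.** Consider the vertices of a rectangular grid. A path along grid lines between opposite corners of a $w\times h$ rectangle has length at least $w+h$. This exceeds $7/5$ times the direct distance exactly when $3/4<w/h<4/3$. A nearly square rectangle therefore needs a rising diagonal in one of its cells and a falling diagonal in another. In the language of [7], each such need must select a cell as its representative, and two selections are compatible unless they ask one cell for both diagonals.

We shall use a particular kind of grid, called a *board*. Its rows are alternately *thick* and *thin*, of heights 64 and 36. Its columns come in *panels* of three *wide* columns, each of width 48. Consecutive panels are separated by one *narrow* column of width 24. The vertices of the board are *nodes*, the segments between adjacent nodes are *sides*, and a rectangle made of cells is a *block*. Notice that every wide cell has the borderline proportions $3:4$.

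Two kinds of block will be called *critical*:

1. a block of $2\times2$ cells inside a panel, which measures $96\times100$;
2. a narrow cell in a thick row together with its left or right neighbor, which measures $72\times64$.

A *puzzle* is a board on which some wide cells have prescribed signs, where $+$ stands for a rising diagonal and $-$ for a falling one. A *solution* gives a sign to every cell, respecting the prescriptions, so that each critical block contains both signs. When nothing is prescribed, a checkerboard pattern is a solution.

**A hard case.** Prescriptions make the puzzle NP-hard. To see this we use the monotone form of the comb drawings, due to de Berg and Khosravi [1]. They proved that satisfiability is NP-complete for formulas with at most three literals per clause that are given with the following kind of drawing. The variables occupy disjoint intervals of a line, which we take to be vertical. Each clause is a comb with one horizontal leg for each literal, and no two combs cross. Clauses on the left have only positive literals, and clauses on the right have only negative ones.

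Read $+$ as true and $-$ as false. Critical blocks of the second kind say that the two neighbors of a narrow cell in a thick row have equal signs, opposite to the sign between them. Call three such cells a *tie*, and let its value be the sign of its wide cells. Ties carry values from one panel to the next.

Inside a panel we place *pieces* of the following five types, on disjoint sets of rows.

```
  up        down       level      split      merge

. - y      x + .      . - .      . - z      w + .
+ ? -      + ? -      + + -      + ? -      + ? -
x + .      . - y      x ? y      x ? y      . - y
                      + - -      + - -      + ? -
                      . + .      . + .      x + .
```

The top and bottom rows of each piece are thick. The signs shown are prescribed, and the letters and dots belong to ties. We claim that the question marks can be filled in, so that every $2\times2$ block of the piece contains both signs, precisely under these conditions:

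$$
\begin{array}{ll}
\text{up, down, level:} & x\Rightarrow y;\\
\text{split:} & x\Rightarrow (y\vee z);\\
\text{merge:} & (x\Rightarrow y)\wedge(w\Rightarrow y).
\end{array}
$$

In particular, the dots never matter.

In *up*, let $u$ be the unknown sign. Two of the four blocks already contain both signs, and the others say $\bar x\vee\bar u$ and $u\vee y$. The piece *down* is its mirror image, and *merge* is *down* placed on top of *up*.

In *split*, let $u$ and $v$ be the upper and lower unknowns. Four of the eight blocks already contain both signs, and the others say

$$u\vee z,\qquad \bar x\vee\bar u\vee\bar v,\qquad u\vee v\vee y,\qquad v\vee y .$$

These clauses imply $\bar x\vee y\vee z$. Conversely, if that holds, we can take $u=\bar z$ and $v=\bar y$. Finally, *level* is *split* with $u$ prescribed to be true. This proves the claim.

Wherever a thin row of a panel does not belong to a piece, we prescribe the signs $+\,-\,+$. Every critical block that meets such a row then contains both signs. Thus the pieces impose the only conditions on the ties.

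Now number the thick rows from bottom to top; in this construction "row" will mean thick row. Give each variable an interval of rows, following the order of the drawing. The lowest row of the interval is the variable's *home*, and each of its legs receives a higher row of the interval, again in order. Choose all these home rows and leg rows to be distinct multiples of 10.

We build the left half of the puzzle from left to right. A *wire* is a sequence of pieces in consecutive panels, each passing its output to the next through a tie. A wire that is not being moved crosses each panel by a level piece.

Treat the positive clauses one at a time, in decreasing order of the distance between their extreme legs. Suppose the current clause has legs in rows $r_1>\cdots>r_s$. No earlier clause has a leg between $r_s$ and $r_1$, since it would then be nested inside the current clause and would have a smaller span. So these rows are vacant.

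Start a wire in row $r_1-2$, or in row $r_1$ if $s=1$, and prescribe its first input to be $+$. Then do the following for $i=1,\ldots,s-1$.

- Split the wire in row $r_i-2$.
- In the next panel, move the output $z$ up from row $r_i-1$ to row $r_i$, where it stays.
- Beginning in that same panel, move the output $y$ down one row per panel. Stop at row $r_{i+1}-2$, or at row $r_s$ if $i=s-1$.

The pieces in each panel occupy disjoint rows, and at the end we have one wire for each leg.

When all positive clauses are done, treat the variables one at a time. Move the variable's highest wire down until it is two rows above its next wire, merge the two, and repeat. Move the last remaining wire down to the home row. The left half ends at a narrow column, and the ties in the home rows of that column represent the variables.

If the left half is solved, each clause starts with a true input. Truth passes through at least one output of every split that it enters, so it reaches a variable of that clause. Conversely, suppose the variables have values that satisfy all positive clauses. Give each tie on a wire the OR of the variables to which it leads, and give the other ties arbitrary values. All the implications then hold, so the left half can be solved.

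For the right half, apply the same construction to the negative clauses, regarding the negated variables as variables. Then reflect it from left to right and reverse all its signs. Let the two halves share their last narrow column.

Finally, surround the whole construction by panels and rows that contain no pieces. Call a cell or block *inner* if its distance from the boundary of the board exceeds 200, and make the margin large enough that all pieces and their ties are inner. The puzzle has polynomial size, and we have proved:

> (A) *If the formula is satisfiable, the puzzle has a solution. Conversely, the formula is satisfiable if the inner cells can be given signs that respect their prescriptions and put both signs in every inner critical block.*

**From signs to points.** Let $\epsilon=1/50$.- In each cell prescribed $+$, put a *satellite* at the lower left corner plus $(\epsilon,\epsilon)$.
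- In each cell prescribed $-$, put a satellite at the upper left corner plus $(2\epsilon,-2\epsilon)$.

Let $P$ consist of all nodes and satellites. Multiplication by 50 will make the coordinates integers.

The *cluster* of a node consists of that node and its satellites, of which there are at most two. Each satellite lies within $0.06$ of its node. Its purpose is to make one borderline cell slightly too square, as seen from one corner.

> (B) *If the puzzle has a solution, then $P$ has a triangulation of dilation at most $7/5$.*

Let $T$ contain all sides. In a cell without a satellite, draw the diagonal given by its sign. In a cell with a satellite, join the satellite to all four corners.

Any cell can now be crossed in the direction of its sign by a path of length at most its diagonal plus $0.12$. This saves more than 16 compared with going around two sides; the smallest saving is $60-\sqrt{24^2+36^2}$.

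Observe also that *every* $2\times2$ block contains both signs. If such a block is not critical, it meets a narrow column, so it contains a critical block of the second kind.

Consider points $\alpha$ and $\beta$ in the clusters of nodes $p$ and $q$. If $p=q$, they are either adjacent or are two satellites. In the latter case the path through $p$ has ratio $3/\sqrt5<7/5$.

Suppose next that $p\ne q$, and that $p,q$ are not opposite corners of a single wide cell. We shall show that

$$d_T(p,q)\le 1.387\,|pq|. \tag{1}$$

This suffices, because $|pq|\ge24$ gives

$$d_T(\alpha,\beta)\le1.387\,|pq|+0.12\le1.4\,(|pq|-0.12)\le1.4\,|\alpha\beta| .$$

Let the possibly degenerate rectangle spanned by $p$ and $q$ have dimensions $L\ge S$. If $L\ge 3S/2$, a path along sides has length at most $(5/\sqrt{13})\,|pq|$, which proves (1). This covers all degenerate rectangles, and all remaining blocks with a single row or column except the critical $72\times64$ blocks. In one of those, a cell of the appropriate sign gives a path of length at most $120<1.387\sqrt{72^2+64^2}$.

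Otherwise the block has $k\ge2$ columns and $l\ge2$ rows. Put $j=\lfloor\min(k,l)/2\rfloor$, so that $S\le64(2j+1)\le192j$. Going from $p$ toward $q$, we can pass monotonically through $j$ blocks of $2\times2$ cells, placed corner to corner. Each contains a cell of the appropriate sign, so we save at least $16j\ge S/12$. Hence

$$d_T(p,q)\le L+\tfrac{11}{12}S\le\tfrac{\sqrt{265}}{12}\,|pq|<1.36\,|pq| .$$

It remains to consider opposite corners of a wide cell $C$. If the sign of $C$ agrees with the direction of $pq$, then (1) holds again. Otherwise write $C=[0,a]\times[0,b]$, and let $d$ be the length of its diagonal, so that $a+b=1.4d$.

Suppose that $p=(0,0)$, $q=(a,b)$, and $C$ has sign $-$. Let $(\lambda,\mu)=1.4\,(a,b)/d$; the numbers $\lambda$ and $\mu$ are $0.84$ and $1.12$ in some order. By the Cauchy–Schwarz inequality,

$$1.4\,|\alpha\beta|\ge(\lambda,\mu)\cdot(\beta-\alpha). \tag{2}$$

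We travel by way of the node $c=(a,0)$. When $\alpha=p$ and $\beta=q$, the length of this route and the right side of (2) both equal $a+b$.

The node $p$ has no satellite inside $C$. So there are only three ways to replace an endpoint by a satellite; in each, $e$ is $\epsilon$ or $2\epsilon$.

- The point $\alpha=p+(e,-e)$ lies in the cell below $C$ and is adjacent to $c$. The route shrinks by at least $e/2$, while the right side of (2) falls by at most $0.28e$.
- The point $\beta=q+(e,-e)$ lies in the cell to the right of $C$ and is adjacent to $c$. The same estimates apply.
- The point $\beta=q+(e,e)$ is reached through $q$. The route grows by $\sqrt2\,e$, while the right side of (2) grows by $1.96e$.

Changes at the two ends add, so the route never exceeds the right side of (2). For the other diagonal of $C$, turn the picture upside down. This merely exchanges $\epsilon$ and $2\epsilon$, and the proof of (B) is complete.

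**From points to signs.** The converse must allow for arbitrary edges.

> (C) *If a planar graph $G$ on $P$ has dilation at most $1.4002$, then the inner cells can be given signs that respect their prescriptions and put both signs in every inner critical block.*

First, each cluster induces a connected subgraph of $G$. Its points are within $0.12$ of each other, while a path that leaves the cluster has length greater than 20.

Next, let $pq$ be a side of length $\ell$. Parallel grid lines are always at least $24\ge3\ell/8$ apart. Therefore every other node $r$ satisfies

$$|pr|+|rq|\ge\frac{3+\sqrt{73}}8\,\ell>1.44\,\ell .$$

A path from $p$ to $q$ through the cluster of $r$ thus has length greater than $1.44\ell-0.12>1.43\ell$. It follows that some edge of $G$ joins the clusters of $p$ and $q$.

Contract each cluster to its node, and discard loops and repeated edges. We obtain a planar graph $H$ that contains the entire grid. The grid is a subdivision of a 3-connected planar graph. By Whitney's theorem [11], its faces are bounded by the same cycles in every plane embedding, namely the cell boundaries and the outer cycle. Consequently:

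- every edge of $H$ with an endpoint off the boundary is a side or a cell diagonal;
- no inner cell has both diagonals in $H$.

Give each inner cell the sign of its diagonal, choosing arbitrarily if it has none.

Suppose an inner critical block $K$, of dimensions $w\times h$, contains no rising diagonal of $H$. Let $p$ and $q$ be its lower left and upper right corners. A shortest path between them in $G$ has length less than 195. It therefore avoids the boundary clusters, and its image in $H$ uses only sides and cell diagonals.

For a node $r$, let $\phi(r)$ be the sum of the coordinates of the point of $K$ nearest to $r$. Along a side or a falling diagonal, $\phi$ changes by at most the length of that edge. The same is true along a rising diagonal outside $K$, because one coordinate of the nearest point stays fixed. Hence the image of our path has length at least $\phi(q)-\phi(p)=w+h$.

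An edge between different clusters is at least $1-0.12/24=0.995$ times as long as its image. So the dilation is at least

$$0.995\,\min\left(\frac{196}{\sqrt{96^2+100^2}},\ \frac{136}{\sqrt{72^2+64^2}}\right)>1.404,$$

a contradiction. Falling diagonals are treated in the same way, so every inner critical block contains both signs.

Finally, let $C=[0,a]\times[0,b]$ be an inner cell prescribed $+$. It has diagonal length $d\le80$, corners $p=(0,0)$ and $q=(a,b)$, and satellite $\sigma=(e,e)$. Suppose that $pq$ is not an edge of $H$. Then a shortest path from $\sigma$ to $q$ visits a point $z$ in the cluster of some third node $r$. We claim that

$$|\sigma z|+|zq|\ge a+b-e. \tag{3}$$

Write $z=r+(\xi,\eta)$. There are three cases.

- If $r=(a,0)$, the left side of (3) is at least $a+b-e+\xi-\eta$. Every point of a cluster has $\xi\ge\eta$.
- If $r=(0,b)$, the left side is at least $a+b-e+\eta-\xi$. Here $\eta=\xi$, since otherwise $z$ would be a satellite prescribing $-$ for $C$ itself.
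- Otherwise $r$ lies outside $C$. The point of $C$ nearest to $r$ is a corner, and it differs from $r$ by at least 24 in some coordinate. If that corner is $(a,0)$ or $(0,b)$, then $|pr|+|rq|\ge a+b+24$. If it is $p$ or $q$, then $|pr|+|rq|\ge d+0.6\cdot24+24>a+b+6$. Replacing $p,r$ by $\sigma,z$ loses at most $0.18$.

This proves (3). On the other hand,

$$|\sigma q|^2=(d-1.4e)^2+0.04e^2\le(d-1.39e)^2 .$$

The dilation is therefore at least

$$\frac{1.4d-e}{d-1.39e}>1.4+\frac{0.946\,e}{d}\ge1.4+\frac{0.946}{50\cdot80}>1.4002,$$

another contradiction. Cells prescribed $-$ are handled by turning the picture upside down. This proves (C).

Together, (A), (B), and (C) prove the theorem.

**General position.** The many collinear points in our construction are not essential. Move the $n$ points one at a time by vectors $10^{-9}(i,j)/n^2$, with integers $0\le i,j<n^2$. There are $n^4$ candidates for each point. Fewer than $n^2/2$ lines are determined by earlier points, and each contains at most $n^2$ candidates. So we can avoid all these lines in polynomial time, and rescaling again gives polynomially bounded integer coordinates.

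Distinct points of $P$ were more than $0.02$ apart. The dilation of any graph on $P$ therefore changes by a factor less than $1.00001$.

In the triangulation $T$ of (B), every vertex is at least $\epsilon$ from every edge not incident with it. Thus $T$ remains noncrossing, and it can be completed to a triangulation of dilation less than $1.40002$. If the formula is unsatisfiable, every triangulation of the moved points is a planar graph on $P$, so its dilation exceeds $1.40018$. The ratio of these bounds is still greater than $1.0001$.

**Further work.** We have made no attempt to optimize the gap, and the best approximation factor achievable in polynomial time may lie anywhere between $1.0001$ and $1.998$. It would also be interesting to know which thresholds other than $7/5$ are hard. Rectangular cells are unlikely to help with thresholds close to 1, where the few point sets of very small dilation may be easy to recognize. Finally, our construction needs many nested convex layers, so it says nothing about points in convex position.
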